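\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\NF}{\mathrm{NF}}
\newcommand{\NFO}{\mathrm{NFO}}
\newcommand{\TZT}{\mathrm{TZT}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}
\title{Self-membered partitions and the universal-existential conjecture for $\NF$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Quine's $\NF$ proves that some set of pairwise disjoint sets is a member of itself. This $\exists^1\forall^3$ sentence is not provable in the fragment $\NFO$, and so it refutes Forster's conjecture that every $\forall^*\exists^*$ sentence refutable in $\NF$ is refutable in $\NFO$. We also determine how small the provable counterexamples to foundation can be, and we settle the question of symmetric models. We prove that:
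\begin{itemize}
\item[(A)] for each $n$, $\NF$ proves that there is a self-membered partition of size at most $T^n|V|$;
\item[(B)] every consistent extension of $\NF$ by stratified sentences has a model in which membership is well-founded on the sets that have size at most $T^n|V|$ for every $n$, and in particular on the cantorian sets;
\item[(C)] neither $\NF$ nor the theory of types indexed by the integers has a model in which every set is symmetric.
\end{itemize}
\end{abstract}

\section{Introduction}

Hinnion \cite{hin75} settled the $\exists^*$ sentences for $\NF$ by embedding each finite binary structure into each model. Results of this kind need very little comprehension. Forster \cite{for87} obtained them from the fragment $\NFO$, which provides only the Boolean operations, singletons and the sets $\{y \mid a \in y\}$.

The $\forall^*\exists^*$ sentences were expected to be almost as tame. Dawar, Forster and McKenzie \cite{dfm17} propose that $\NF$ decides the stratified ones, and that Rieger--Bernays permutations show the unstratified ones to be consistent and independent. They prove the first statement for two families of sentences, and Rouvelas \cite{rou17a, rou17b} treats further families. The second statement must allow for exceptions such as $\forall x(x \notin x)$, which is refuted by the existence of $V$. One of Forster's universal-existential conjectures (see \cite{for95, for21}) says that $\NFO$ accounts for all the exceptions.

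\begin{quote}
{\bf Conjecture} (Forster): Every $\forall^*\exists^*$ sentence that is refutable in $\NF$ is refutable in $\NFO$.
\end{quote}

\noindent We show that this is false. The sentence
\begin{equation} \tag{SP}
\exists x \forall u \forall v \forall w \, \big(x \in x \land (u \in x \land v \in x \land w \in u \land w \in v \Rightarrow u = v)\big)
\end{equation}
is a theorem of $\NF$ (Theorem \ref{Th:Partition}) and is not a theorem of $\NFO$ (Theorem \ref{Th:NFO}).

The proof rests on a recursion theorem that produces self-referential sets by stratified means. The universe is a copy of the power set of the set of singletons, which is a copy of the power set of the set of double singletons, and so on. There is no recursion along this descending sequence. There is, however, a recursion along \emph{all} the ways of presenting a set as a power set, because Specker trees are well-founded. One of the presentations of $V$ is the true one, and along it the recursion returns the very object that is being defined.

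The witnesses to (SP) bear on a second question: how large must a counterexample to foundation be? Self-membered sets were studied by Boffa and P\'etry \cite{bp93}. The closest earlier result that we know is the consistency of the well-foundedness of $\in$ on the finite sets, obtained by permutation methods from K\"orner's models \cite{kor94}; see \cite{for06}. Our witnesses can be made to have size at most $T^n|V|$ for any given $n$, so foundation provably fails far below the size of the universe. In Section \ref{Sec:Small} we show that, without changing the stratified theory, it can be made to hold for all the sets that satisfy every one of these bounds.

A third question, also discussed in \cite{for95, for21}, is whether $\NF$ or the theory $\TZT$ of integer-indexed types has a model in which every set is symmetric. Such models were natural candidates for verifying the conjecture. In Section \ref{Sec:Symmetric} we show that there are none.

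Holmes and Wilshaw \cite{hw} have proved that $\NF$ is consistent, so these results are not vacuous. Our proofs do not use their construction.

\section{Background and definitions}

A \emph{stratification} of a formula $\phi$ in the language $\{\in, =\}$ is an assignment $\sigma$ of integers, called types, to its variables, such that $\sigma(y) = \sigma(x) + 1$ whenever $x \in y$ occurs in $\phi$ and $\sigma(y) = \sigma(x)$ whenever $x = y$ occurs. We write $\phi^{(\sigma)}$ for the resulting many-sorted formula.

\begin{definition}
The axioms of $\NF$ \cite{qui37} are extensionality and the existence of $\{y \mid \phi\}$ for every stratified $\phi$. In $\NFO$ the formula $\phi$ must also be quantifier-free. The theory $\TZT$ has a type for each integer, with extensionality and full typed comprehension at every type.
\end{definition}

When comprehension is applied, different occurrences of a parameter may be given different types. The letters $i, k, m, n, r$ denote integers of the metatheory, which is $\mathrm{ZFC}$. Except when building models we argue in $\NF$, for which \cite{for95} is the standard reference.

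We write $V$ for the universal set, so that $\Pow(V) = V$. We write $\iota(x)$ for $\{x\}$ and $f[x]$ for the image of $x$ under $f$. Relations and functions are sets of Kuratowski pairs $\langle u, v \rangle$. We write $A \approx B$ if there is a bijection from $A$ to $B$, and $A \lesssim B$ if there is an injection. Recall that
$$A \lesssim B \iff \iota[A] \lesssim \iota[B], \qquad \Pow(\iota[A]) \approx \iota[\Pow(A)].$$
The cardinal of $\iota^n[V]$ is denoted by $T^n|V|$, and a set $A$ is \emph{cantorian} if $A \approx \iota[A]$. The Cantor--Bernstein theorem and the comparability of well-orderings hold in $\NF$. Since $\NF$ proves Infinity \cite{spe53}, it also has Quine's ordered pair $(u, v)$, which has the same type as $u$ and $v$. We use this pair only in Section \ref{Sec:Small}.

It is convenient to treat operations such as $\iota$ on the same footing as functions.

\begin{definition}
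An operation $f$ defined on a set $A$ is a map of degree $r \geq 0$ if $\{\langle \iota^r(a), f(a) \rangle \mid a \in A\}$ is a set, and a map of degree $-r$ if $\{\langle a, \iota^r(f(a)) \rangle \mid a \in A\}$ is a set. The map $jf$ is defined on $\Pow(A)$ by $jf(u) = f[u]$.
\end{definition}

Functions are the maps of degree $0$, and this degree is intended when none is mentioned. If $f$ has degree $r$ then $f(a)$ may appear in a stratified formula, $r$ types above $a$. We quantify over maps of a given degree by quantifying over the sets that code them. Degrees add under composition and change sign under inversion. The map $jf$ has the same degree as $f$, and $j(f \circ g) = jf \circ jg$. A bijection $f: A \to B$ induces bijections $j^i f: \Pow^i(A) \to \Pow^i(B)$. In particular, $j^3 f$ transports binary relations from $A$ to $B$.

\begin{definition}
A presentation of $B$ is a bijection $e: \Pow(A) \to B$ of degree $-1$, for some set $A$. We write $A \prec B$ if there is such a bijection.
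\end{definition}

Thus $A \prec B$ says that $\Pow(A) \approx \iota[B]$. Here $A$ and $B$ have the same type, so $\prec$ is a set. If $A \prec B$ then $A \lesssim B$, by the function $a \mapsto e(\{a\})$. Also $\iota^{n+1}[V] \prec \iota^n[V]$ for all $n \geq 0$.

Let $\aleph(A)$ be the set of order types of well-orderings of subsets of $A$. The sets $\aleph(A)$ are initial segments of the ordinals, so they are well-ordered by inclusion. Part (i) of the next lemma is the theorem of Hartogs and Sierpi\'nski. Part (ii) is Forster's theorem that Specker trees are well-founded (see \cite{for95}). We include the proof in order to display the types.

\begin{lemma} \label{Lem:Hartogs}
\begin{itemize}
\item[(i)] If $A_3 \prec A_2 \prec A_1 \prec A_0$ then some well-orderable subset of $A_0$ does not inject into $A_3$. Hence $\aleph(A_3) \subsetneq \aleph(A_0)$.
\item[(ii)] Every nonempty set has a $\prec$-minimal member.
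\end{itemize}
\end{lemma}

\begin{proof}
(i) Code each well-ordering of a subset of $A_3$ by the set of its initial segments. Let $H \subseteq \Pow^3(A_3)$ be the set of isomorphism classes of these codes, well-ordered by length. Given presentations $e_i: \Pow(A_i) \to A_{i-1}$, the map $e = e_1 \circ je_2 \circ j^2 e_3$ is a bijection from $\Pow^3(A_3)$ to $A_0$ of degree $-3$. So $e[H]$ is a well-orderable subset of $A_0$.

Suppose that $e[H] \lesssim A_3$. Then there is an injection $g: H \to A_3$ of degree $-3$, which carries the order of $H$ to a well-ordering $R$. Send $h \in H$ to the class of the restriction of $R$ to the strict predecessors of $g(h)$. This is a strictly increasing function from $H$ to $H$, all of whose values lie below the class of $R$. That is impossible.

(ii) Given a nonempty set with no $\prec$-minimal member, choose a member $A_0$ for which $\aleph(A_0)$ is least. Descending three steps inside the set contradicts (i).
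\end{proof}

\section{A recursion theorem for $\NF$}

We now define an object $X(B)$ over each set $B$ from the copies of earlier objects that are supplied by the presentations of $B$. The aim is to show that $X(V)$ is one of the copies from which it is defined.

\begin{definition}
Let $k \geq 1$. Let $F(B, Z)$ be a term defined, without parameters, by a stratified formula in which $B$ has type $1$ and both $Z$ and the value have type $k$. We say that $F$ is $k$-natural if $\NF$ proves that, whenever $Z \in \Pow^k(B)$, we have $F(B, Z) \in \Pow^k(B)$ and
$$j^k h(F(B, Z)) = F(B', j^k h(Z))$$
for every bijection $h: B \to B'$ of degree $0$ or $1$.
\end{definition}

\begin{theorem} \label{Th:Recursion}
Let $F$ be $k$-natural. There are stratified terms $X(B)$ and $Z(B)$ for which $\NF$ proves the following.
\begin{itemize}
\item[(i)] For all $B$, the sets $X(B)$ and $Z(B)$ belong to $\Pow^k(B)$, and
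\begin{align*}
Z(B) &= \{ j^{k-1} e(X(A)) \mid e: \Pow(A) \to B \text{ is a presentation} \},\\
X(B) &= F(B, Z(B)).
\end{align*}
\item[(ii)] $j^k h(X(B)) = X(B')$ for every bijection $h: B \to B'$ of degree $0$ or $1$.
\item[(iii)] $X(V) \in Z(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $\Pow^k(A) = \Pow^{k-1}(\Pow(A))$, the map $j^{k-1} e$ takes $\Pow^k(A)$ to $\Pow^{k-1}(B)$. Give $A$ and $B$ type $1$ and give $X(A)$ type $k$. Then $j^{k-1} e(X(A))$ has type $k - 1$, so $Z(B)$ and $X(B)$ have type $k$. The equations are therefore stratified, with $X$ used at the same type on both sides.

Call a map $Y$ of degree $k - 1$ an approximation if its domain is closed downwards under $\prec$ and, for each $B$ in its domain, $Y(B)$ belongs to $\Pow^k(B)$ and is given by the equations with $Y$ in place of $X$. This is a stratified condition. By Lemma \ref{Lem:Hartogs}(ii), any two approximations agree on their common domain, so the union of all approximations is an approximation. Its domain is $V$, for otherwise we could extend it to a $\prec$-minimal set outside its domain. This union defines $X$, and hence $Z$.

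(ii) Suppose first that $h$ has degree $0$. As $e$ ranges over the presentations of $B$, $h \circ e$ ranges over those of $B'$. So $j^k h(Z(B)) = Z(B')$, and the claim follows because $F$ is $k$-natural.

A bijection of degree $1$ is $\iota$ followed by a bijection of degree $0$. It therefore remains to prove that
\begin{equation} \label{Eq:Iota}
X(\iota[B]) = j^k \iota(X(B)).
\end{equation}
Both sides are $k$ types above $B$. So (\ref{Eq:Iota}) is stratified, and we may prove it by $\prec$-induction. Assume that it holds for all $A \prec B$. Each presentation $e: \Pow(A) \to B$ gives a presentation
$$e^+ = \iota \circ e \circ (j\iota)^{-1}: \Pow(\iota[A]) \to \iota[B],$$
and the induction hypothesis yields
\begin{equation} \label{Eq:Plus}
j^{k-1} e^+(X(\iota[A])) = j^{k-1}(e^+ \circ j\iota)(X(A)) = j^{k-1}\iota\big(j^{k-1} e(X(A))\big).
\end{equation}
Thus $j^k \iota(Z(B)) \subseteq Z(\iota[B])$.

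Conversely, let $e': \Pow(A') \to \iota[B]$ be a presentation. Then $A' \lesssim \iota[B]$, so there are a set $A$ and a bijection $g: \iota[A] \to A'$. The map $e = \iota^{-1} \circ e' \circ jg \circ j\iota$ is a presentation of $B$ with $e^+ = e' \circ jg$. By the case of degree $0$,
$$j^{k-1} e'(X(A')) = j^{k-1} e^+(X(\iota[A])),$$
and this belongs to $j^k \iota(Z(B))$ by (\ref{Eq:Plus}). Hence $Z(\iota[B]) = j^k \iota(Z(B))$, and (\ref{Eq:Iota}) follows because $F$ is $k$-natural.

(iii) Since $\Pow(V) = V$, the map $e = (j\iota)^{-1}: \Pow(\iota[V]) \to \Pow(V)$ is a presentation of $V$. By (\ref{Eq:Iota}), the member of $Z(V)$ that it supplies is
$$j^{k-1} e(X(\iota[V])) = (j^k \iota)^{-1}\big(j^k \iota(X(V))\big) = X(V). \qedhere$$
\end{proof}

\section{$\NF$ proves that there is a self-membered partition}

We apply Theorem \ref{Th:Recursion} to an operation that adjoins a single marker to $Z$. The marker will allow us to read off, from any one member of a copy, which copy it belongs to.

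Fix $n \geq 0$ and put $k = n + 9$. Let $I(A) = \{\langle u, v \rangle \mid u \subseteq v \subseteq A\}$ be the inclusion order on $\Pow(A)$. Then $I(A) \in \Pow^4(A)$, so both $\{I(A)\}$ and $I(\Pow(A))$ belong to $\Pow^5(A)$. Define
$$\mu(A) = \big\{ \emptyset, \ \iota^n\big(\langle \{I(A)\}, I(\Pow(A)) \rangle\big) \big\} \in \Pow^{k-1}(A).$$
For any bijection $h$, the maps $jh$ and $j^2 h$ are isomorphisms of inclusion orders. So the term
$$F(B, Z) = Z \cup \{\mu(B)\}$$
is $k$-natural. Let $X$ and $Z$ be the terms given by Theorem \ref{Th:Recursion}.

\begin{definition}
A code is a set of the form $\iota^n(\langle \{p\}, q \rangle)$ with $q \neq \emptyset$. We call $p$ and $q$ its first and second entries. A marker is a set $\{\emptyset, c\}$ where $c$ is a code, and its entries are those of $c$. A bundle is a set of nonempty sets, exactly one of which has $\emptyset$ as a member, that one being a marker.
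\end{definition}

The entries of a code or a marker are uniquely determined. No marker is a bundle. The empty set belongs neither to a code nor to any member of a code. Hence neither member of a marker is a marker or a bundle.

\begin{lemma} \label{Lem:Transport}
Let $r \in \{1, 2\}$ and let $f: \Pow^r(A) \to B$ be a bijection of degree $-r$. Then $j^{k-r} f(X(A))$ is a bundle. Its marker is $j^{k-r-1} f(\mu(A))$, which has entries
$$j^{4-r} f(I(A)) \quad \text{and} \quad j^{5-r} f(I(\Pow(A))).$$
\end{lemma}

\begin{proof}
If $g$ is a bijection and $i \geq 2$, then $j^i g$ preserves and reflects both being empty and having $\emptyset$ as a member. Every $X(D)$ is nonempty, as it contains $\mu(D)$. So all members of every $Z(D)$ are nonempty, and no $X(D)$ has $\emptyset$ as a member. It follows in turn that no member of $Z(A)$ has $\emptyset$ as a member. Thus $X(A)$ is a bundle with marker $\mu(A)$.

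Now apply $j^{k-r-1} f$ to the members of $X(A)$. Their images are nonempty, and only the image of $\mu(A)$ has $\emptyset$ as a member. Unwinding the definition of $j$ shows that this image is the marker with the stated entries.
\end{proof}

For a presentation $e: \Pow(A) \to B$, put
$$X_e = j^{k-1} e(X(A)), \qquad I_e = j^3 e(I(A)).$$
The sets $X_e$ are the members of $Z(B)$, and $I_e$ is the order on $B$ that $e$ induces from inclusion.

\begin{lemma} \label{Lem:Decode}
Let $e$ be a presentation of $B$ and let $z \in X_e$. Then either $z$ is a marker with first entry $I_e$, or $z$ is a bundle whose marker has second entry $I_e$.
\end{lemma}

\begin{proof}
Let $\Pow(A)$ be the domain of $e$. We have $z = j^{k-2} e(w)$ for some $w \in X(A)$. If $w = \mu(A)$ then Lemma \ref{Lem:Transport}, with $r = 1$, gives the first alternative.

Otherwise $w = j^{k-1} d(X(D))$ for some presentation $d: \Pow(D) \to A$. Then $z = j^{k-2} f(X(D))$, where $f = e \circ jd: \Pow^2(D) \to B$. By Lemma \ref{Lem:Transport}, with $r = 2$, the set $z$ is a bundle whose marker has second entry $j^3 f(I(\Pow(D)))$. Since $jd$ carries the inclusion order on $\Pow^2(D)$ to the inclusion order on $\Pow(A)$, this entry is $j^3 e(I(A)) = I_e$.
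\end{proof}

\begin{lemma} \label{Lem:SameOrder}
If $e$ and $e'$ are presentations of $B$ with $I_e = I_{e'}$, then $X_e = X_{e'}$.
\end{lemma}

\begin{proof}
Let $\Pow(A)$ and $\Pow(A')$ be their domains. The map $g = (e')^{-1} \circ e$ has degree $0$ and is an isomorphism of inclusion orders. So $g(\{a\}) = \{h(a)\}$ defines a bijection $h: A \to A'$, and $g = jh$. By Theorem \ref{Th:Recursion}(ii),
$$X_e = j^{k-1} e'\big(j^k h(X(A))\big) = j^{k-1} e'(X(A')) = X_{e'}. \qedhere$$
\end{proof}

\begin{theorem} \label{Th:Partition}
For each $n \geq 0$, $\NF$ proves that there is a set $x$ of pairwise disjoint nonempty sets such that $x \in x$ and $x \lesssim \iota^n[V]$.
\end{theorem}

\begin{proof}
Let $x = X(V) = Z(V) \cup \{\mu(V)\}$. Its members are nonempty, and $x \in x$ by Theorem \ref{Th:Recursion}(iii).

Suppose that $z \in X_e \cap X_{e'}$. Since $z$ is not both a marker and a bundle, Lemma \ref{Lem:Decode} gives $I_e = I_{e'}$. Hence $X_e = X_{e'}$ by Lemma \ref{Lem:SameOrder}. Moreover $\mu(V)$ is disjoint from every $X_e$, because its members are neither markers nor bundles. So the members of $x$ are pairwise disjoint.

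Finally, send $X_e$ to $\iota^{k-4}(I_e)$ and send $\mu(V)$ to $\iota^{k-4}(\emptyset)$. This is well-defined by Lemma \ref{Lem:Decode}, and it is injective by Lemma \ref{Lem:SameOrder} and the fact that $I_e \neq \emptyset$. If the values of $e$ have type $0$ then $X_e$ has type $k - 1$ and $I_e$ has type $3$, so the assignment is a function. Its values lie in $\iota^{n+5}[V] \subseteq \iota^n[V]$.
\end{proof}

To see that $\NFO$ does not prove (SP), we use a version of the term model of \cite{for87}.

\begin{theorem} \label{Th:NFO}
$\NFO$ has a model in which {\rm (SP)} is false.
\end{theorem}

\begin{proof}
Define \emph{names} inductively. A name is a triple $x = (S, U, E)$, where $S$ and $E$ are finite sets of names and $U \subseteq \Pow(S)$ depends on every $s \in S$. The last condition means that, for some $Q \subseteq S$, exactly one of $Q$ and $Q \triangle \{s\}$ is in $U$. The rank of $x$ is the least natural number above the ranks of all members of $S \cup E$. By recursion on the sum of the ranks of $y$ and $x$, let $y \eps x$ hold if and only if exactly one of
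$$\{s \in S \mid s \eps y\} \in U, \qquad y \in E$$
holds. For a finite set $E$ of names, the $\varepsilon$-members of $\ulcorner E \urcorner = (\emptyset, \emptyset, E)$ are the elements of $E$. Therefore, for any name $x = (S, U, E)$ and any finite set $Q$ of names,
\begin{equation} \label{Eq:Names}
\ulcorner Q \cup \{w\} \urcorner \eps x \iff Q \cap S \in U \qquad \text{for all but finitely many names } w.
\end{equation}

Suppose that $(S, U, E)$ and $(S', U', E')$ have the same $\varepsilon$-members. By (\ref{Eq:Names}), $Q \cap S \in U$ is equivalent to $Q \cap S' \in U'$ for every finite $Q$. The dependence condition gives $S = S'$. Then $U = U'$, and so $E = E'$. This proves extensionality.

Consider the collections of names that differ finitely from a Boolean combination of collections $\{y \mid s \eps y\}$. Each is the extension of a name, as we see by discarding those $s$ on which the combination does not depend. These collections form a Boolean algebra that contains $\{y \mid y \eps a\}$, $\{y \mid a \eps y\}$ and $\{a\}$ for every name $a$. So the names form a model of $\NFO$.

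Now suppose that $x = (S, U, E)$ and $x \eps x$. Since $x \notin E$, there is some $Q \in U$. Choose a name $t \notin S$. By (\ref{Eq:Names}), $\ulcorner Q \cup \{t, w\} \urcorner \eps x$ for infinitely many $w$. Thus $x$ has distinct $\varepsilon$-members that have $t$ in common.
\end{proof}

\begin{corollary}
There is a $\forall^1\exists^3$ sentence that is consistent with $\NFO$ and refutable in $\NF$. \qed
\end{corollary}

\section{Membership can be well-founded on the small sets} \label{Sec:Small}

Theorem \ref{Th:Partition} provides a different set for each $n$. This section shows that no single set need work for all $n$. In the absence of choice, unions are more easily controlled by their well-orderable images than by their cardinals, so we use the following notion of size.

\begin{definition}
A set $x$ is $n$-small if every well-orderable set that is the image of a subset of $x$ under a function injects into $\iota^n[V]$. An element of a model of $\NF$ is small if it is $n$-small in that model for every $n \geq 0$.
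\end{definition}

Being $n$-small is a stratified property. It passes to subsets and to images under functions, and every $(n+1)$-small set is $n$-small.

\begin{lemma} \label{Lem:Small}
For each $n \geq 0$, $\NF$ proves the following.
\begin{itemize}
\item[(i)] If $x \lesssim \iota^{n+1}[V]$ then $x$ is $n$-small. In particular, every cantorian set is $n$-small.
\item[(ii)] $V$ is not $3$-small.
\item[(iii)] If $C$ and all its members are $(n+4)$-small, then $\bigcup C$ is $n$-small.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If a subset of $\iota^{n+1}[V]$ maps onto $Y$, then taking fibres shows that
$$\iota[Y] \lesssim \Pow(\iota^{n+1}[V]) \approx \iota^{n+1}[V].$$
So $Y \lesssim \iota^n[V]$. If $x$ is cantorian then $x \approx \iota^{n+1}[x] \subseteq \iota^{n+1}[V]$.

(ii) Apply Lemma \ref{Lem:Hartogs}(i) with $A_i = \iota^i[V]$.

(iii) By Lemma \ref{Lem:Hartogs}(i) there is a well-ordered $W \subseteq \iota^{n+1}[V]$ that does not inject into $\iota^{n+4}[V]$. Any well-ordered image of a subset of an $(n+4)$-small set is then isomorphic, in a unique way, to an initial segment of $W$.

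Let $f$ map a subset of $\bigcup C$ onto a well-ordered set $Y$. For $x \in C$, let $g_x$ be the isomorphism from an initial segment of $W$ onto $f[x]$. For $w \in W$, put
$$Y_w = \{g_x(w) \mid x \in C \text{ and } w \in \mathrm{dom}(g_x)\}.$$
These sets cover $Y$. The assignment $x \mapsto \{g_x(w)\}$ has degree $0$ and maps a subset of $C$ onto $\iota[Y_w]$. So there is a unique isomorphism $p_w$ from $\iota[Y_w]$ onto an initial segment of $W$.

Send $\{y\} \in \iota[Y]$ to the Quine pair $(\{w\}, p_w(\{y\}))$, where $w$ is least with $y \in Y_w$. This is an injection of degree $0$; its definition uses the parameter $W$ and its order at two different types. Its values are Quine pairs of members of $\iota^{n+1}[V]$. The set of such pairs injects into $\iota^{n+1}[V]$ by
$$(\iota^{n+1}(u), \iota^{n+1}(v)) \mapsto \iota^{n+1}((u, v)).$$
Hence $\iota[Y] \lesssim \iota^{n+1}[V]$, and $Y \lesssim \iota^n[V]$.
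\end{proof}

\begin{lemma} \label{Lem:Move}
If $D$ is $3$-small, then there is a permutation $\rho$ of $V$ such that no member of $\rho[D]$ is $3$-small.
\end{lemma}

\begin{proof}
The sets $R_v = \{(v, z) \mid z \in V\}$ are pairwise disjoint and each is the size of $V$. If $D$ met all of them then a subset of $D$ would map onto $V$, contrary to Lemma \ref{Lem:Small}(ii). So $D$ is disjoint from some $R = R_v$, and $R \approx V \approx V \setminus R$.

Let $L = \{x \mid R \subseteq x\}$. Then $L \approx \Pow(V \setminus R) \approx \Pow(V) = V$. Also $V \setminus L \approx V$, because $\Pow(V \setminus R) \subseteq V \setminus L$. So some permutation $\rho$ maps $V \setminus R$ onto $L$ and $R$ onto $V \setminus L$. No member of $L$ is $3$-small.
\end{proof}

The next construction follows Specker \cite{spe62} in obtaining a model of $\NF$ from a typed structure with a type-shifting automorphism. As in \cite{kor94}, the automorphism shifts a sequence of indiscernibles. Here the indiscernibles come from an iterated ultrapower, and they are permutations that twist the membership relation at each type.

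\begin{theorem} \label{Th:Foundation}
Let $\M \models \NF$. There is an $\N \models \NF$, satisfying the same stratified sentences as $\M$, such that for every $a \in \N$ there are $k$ and $n$ for which $\N$ has no chain
$$x_k \in x_{k-1} \in \cdots \in x_0 = a$$
of $n$-small sets. In particular, the membership relation of $\N$ is externally well-founded on the small elements of $\N$.
\end{theorem}

\begin{proof}
Let $M$ be the domain of $\M$ and let $G$ be the collection of permutations of $V$ in $\M$. For each $D$ that is $7$-small in $\M$, put
$$G_D = \{\rho \in G \mid \M \models \text{no member of } \rho[D] \text{ is $3$-small}\}.$$
An externally finite set is cantorian. So, by Lemma \ref{Lem:Small}, the union of finitely many $7$-small sets is $3$-small. By Lemma \ref{Lem:Move}, the sets $G_D$ have the finite intersection property. Let $\U$ be an ultrafilter on $G$ that contains them all.

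\medskip
\noindent\emph{The twisted structures.} For $\delta = (\delta_i)_{i \in \mathbb{Z}} \in G^{\mathbb{Z}}$, let $\M_\delta$ be the $\mathbb{Z}$-sorted structure in which every type has domain $M$, and membership between types $i$ and $i + 1$ is given by
$$u \in_i w \iff \M \models u \in \delta_i(w).$$
For integers $b \leq i$, define $\pi^b_i \in G$ by $\pi^b_b = \mathrm{id}$ and $\pi^b_{i+1} = j\pi^b_i \circ \delta_i$. Note that $\pi^b_i$ depends only on $\delta_b, \ldots, \delta_{i-1}$. We have $u \in_i w$ if and only if $\M \models \pi^b_i(u) \in \pi^b_{i+1}(w)$. Hence, if $\sigma$ is a stratification of $\phi(y_1, \ldots, y_r)$ all of whose values are at least $b$, then
\begin{equation} \label{Eq:Untwist}
\M_\delta \models \phi^{(\sigma)}(u_1, \ldots, u_r) \iff \M \models \phi\big(\pi^b_{\sigma(y_1)}(u_1), \ldots, \pi^b_{\sigma(y_r)}(u_r)\big).
\end{equation}
In $\M$ we have $\pi^b_{i+1}(w) = \pi^b_i[\delta_i(w)] \approx \delta_i(w)$. Applying (\ref{Eq:Untwist}) with a sufficiently low base type, we find that for $w$ of type $i + 1$ and for every $b \leq i$,
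\begin{equation} \label{Eq:Size}
\begin{split}
w \text{ is $n$-small in } \M_\delta &\iff \delta_i(w) \text{ is $n$-small in } \M\\
&\iff \pi^b_{i+1}(w) \text{ is $n$-small in } \M.
\end{split}
\end{equation}

\medskip
\noindent\emph{The model.} Suppose that membership in $P \subseteq G^{\mathbb{Z}}$ depends only on the coordinates in a finite interval $[b, c]$. Call $P$ \emph{large} if
$$(\forall^{\U} \delta_c)(\forall^{\U} \delta_{c-1}) \cdots (\forall^{\U} \delta_b) \ \delta \in P,$$
where $\forall^{\U}$ means `for all members of some set in $\U$'. The lowest coordinate is quantified innermost. The definition does not depend on the interval chosen. The large sets form an ultrafilter on the algebra of sets that depend on finitely many coordinates. This ultrafilter is invariant under the shift $\delta \mapsto \delta^+$, where $\delta^+_i = \delta_{i+1}$.

The elements of $\N$ are the functions $a: G^{\mathbb{Z}} \to M$ that depend on finitely many coordinates, two functions being identified if they agree on a large set. The formula $(Sa)(\delta) = a(\delta^+)$ defines a bijection $S$ of this domain. Let $\N \models a \in a'$ if and only if $a(\delta) \in_0 (Sa')(\delta)$ holds in $\M_\delta$ for a large set of $\delta$.

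We claim that, for every stratification $\sigma$ of a formula $\phi(y_1, \ldots, y_r)$, we have $\N \models \phi(a_1, \ldots, a_r)$ if and only if
\begin{equation} \label{Eq:Los}
\M_\delta \models \phi^{(\sigma)}\big((S^{\sigma(y_1)} a_1)(\delta), \ldots, (S^{\sigma(y_r)} a_r)(\delta)\big) \quad \text{for a large set of } \delta.
\end{equation}
For atomic formulae this follows from shift invariance. The connectives are handled by the ultrafilter property. For a quantifier $\exists y$, note that only finitely many coordinates affect the parameters and the relations $\in_i$ that occur in the formula. We can therefore choose a witness $w(\delta)$, whenever there is one, as a function of those coordinates. Then $S^{-\sigma(y)} w$ is a witness in $\N$. The converse direction is immediate, and the claim follows.

By (\ref{Eq:Untwist}) and (\ref{Eq:Los}), $\N$ and $\M$ satisfy the same stratified sentences. In particular $\N \models \NF$.

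\medskip
\noindent\emph{Descending chains.} Let $a \in \N$. Choose $k \geq 1$ such that $a$ depends only on coordinates $\geq -k$, and put $n = 4k + 7$. Given $\delta$, define in $\M$
$$D_0 = \{\pi^{-k}_0(a(\delta))\}, \qquad D_{i+1} = \bigcup \{y \in D_i \mid y \text{ is $n$-small}\} \quad (i < k).$$
By Lemma \ref{Lem:Small}(iii), $D_i$ is $(n - 4i)$-small. So $D(\delta) = D_k$ is $7$-small. It depends on finitely many coordinates, all of them $\geq -k$. Because the lowest coordinate is quantified innermost, the set
$$P = \{\delta \mid \delta_{-k-1} \in G_{D(\delta)}\}$$
is large.

Suppose that $\N$ has a chain of $n$-small sets as in the statement. By (\ref{Eq:Los}) there is a $\delta \in P$ such that $\M_\delta$ has a chain $x_k \in \cdots \in x_0 = a(\delta)$ of $n$-small sets, with $x_i$ of type $-i$. Put $y_i = \pi^{-k}_{-i}(x_i)$. Then $y_k \in \cdots \in y_0$ in $\M$, and by (\ref{Eq:Size}) each $y_i$ with $i < k$ is $n$-small in $\M$. Hence $y_i \in D_i$ for all $i \leq k$, and so $x_k = y_k \in D(\delta)$. Since $\delta \in P$, the set $\delta_{-k-1}(x_k)$ is not $3$-small in $\M$. But it is $n$-small by (\ref{Eq:Size}), which is a contradiction.

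It follows that no element of $\N$ begins an infinite descending sequence of small elements.
\end{proof}

\noindent Statement (B) follows by Lemma \ref{Lem:Small}(i). We record the case of the cantorian sets.

\begin{corollary}
Add to $\NF$, for every formula $\psi$, stratified or not and with parameters, the axiom: if some cantorian set satisfies $\psi$, then some cantorian set satisfies $\psi$ and has no cantorian member satisfying $\psi$. The resulting theory is conservative over $\NF$ for stratified sentences. \qed
\end{corollary}

\noindent When size is measured by surjections onto a definable well-orderable set, Theorems \ref{Th:Partition} and \ref{Th:Foundation} match exactly.

\begin{corollary}
Let $\Gamma$ extend $\NF$ by stratified sentences, and let $W$ be a closed stratified term that $\Gamma$ proves to denote a nonempty well-orderable set. The following are equivalent:
\begin{itemize}
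\item[(i)] it is consistent with $\Gamma$ that every nonempty set, none of whose members maps onto $W$, has an $\in$-minimal member;
\item[(ii)] it is consistent with $\Gamma$ that every self-membered set maps onto $W$;
\item[(iii)] the theory $\Gamma + \{W \lesssim \iota^n[V] \mid n \geq 0\}$ is consistent.
\end{itemize}
\end{corollary}

\begin{proof}
Applying the statement in (i) to singletons gives the statement in (ii). In a model of the latter, Theorem \ref{Th:Partition} and Lemma \ref{Lem:Small}(i) show that $W$ is an image of an $n$-small set for every $n$. This gives (iii).

Finally, apply Theorem \ref{Th:Foundation} to a model of the theory in (iii). The resulting $\N$ satisfies the same theory. Work in $\N$, and suppose that $x$ does not map onto $W$. If $Y$ is a well-orderable image of a subset of $x$, then $W$ does not inject into $Y$, and so $Y \lesssim W$. Thus $x$ is small, and (i) follows.
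\end{proof}

\section{Every model contains a set that is not symmetric} \label{Sec:Symmetric}

\begin{definition}
A set $s$ is $n$-symmetric if $j^n \pi(s) = s$ for every permutation $\pi$ of $V$. An element of a model is symmetric if it is $n$-symmetric in that model for some $n \geq 0$. In $\TZT$, $\pi$ ranges over the permutations of the type that is $n$ below the type of $s$.
\end{definition}

Since $j\pi$ is again a permutation of $V$, every $n$-symmetric set is $(n+1)$-symmetric. The witnesses in Theorem \ref{Th:Partition} are symmetric, by Theorem \ref{Th:Recursion}(ii). We now use Lemma \ref{Lem:Hartogs} to find a set that is not. Put
$$\Stab(s) = \{\rho \mid \rho \text{ is a permutation of } V \text{ and } j^4 \rho(s) = s\}.$$
The point of the next lemma is that the exponent $4$ does not depend on $m$.

\begin{lemma} \label{Lem:Stabiliser}
For each $m \geq 1$, $\NF$ proves that there is a set $s_m$ with $\Stab(s_m) \lesssim \iota^m[V]$.
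\end{lemma}

\begin{proof}
Let $E_i = \{\langle \iota^{i+1}(u), \iota^i(v) \rangle \mid u \in v\}$ and let $s_m = \{E_0, \ldots, E_{m-1}\}$. A permutation $\rho \in \Stab(s_m)$ permutes these relations. Their domains $\iota^{i+1}[V]$ form a finite, strictly decreasing chain under inclusion, so $\rho$ preserves each $E_i$.

Suppose that a permutation $\tau$ preserves $E_0$. Then $\tau$ permutes the singletons, so $\tau(\{u\}) = \{\pi(u)\}$ defines a permutation $\pi$ of $V$. Moreover $u \in v$ if and only if $\pi(u) \in \tau(v)$, and so $\tau = j\pi$.

If $\rho = j^i \tau$ then $\rho(\iota^i(v)) = \iota^i(\tau(v))$ for all $v$, so $\rho$ preserves $E_i$ only if $\tau$ preserves $E_0$. By induction on $i \leq m$, each $\rho \in \Stab(s_m)$ is therefore $j^m \pi$ for some permutation $\pi$, which is unique. The assignment $j^m \pi \mapsto \iota^m(\pi)$ has degree $0$ and gives the required injection.
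\end{proof}

\begin{theorem}
Let $\theta(s)$ be the stratified formula saying that $\aleph(\Stab(s)) \subseteq \aleph(\Stab(t))$ for all $t$. Then $\NF$ proves $\exists s\, \theta(s)$. For each $n \geq 0$, it also proves that no set satisfying $\theta$ is $n$-symmetric.
\end{theorem}

\begin{proof}
The sets $\aleph(\Stab(t))$ form a nonempty set of initial segments of the ordinals, so one of them is least.

Suppose that $s$ satisfies $\theta$ and is $n$-symmetric. Then $s$ is $(n+4)$-symmetric, so $j^n \pi \in \Stab(s)$ for every permutation $\pi$. Let $\tau_u$ be the transposition of $u$ and $\emptyset$, with $\tau_\emptyset$ the identity. As $\tau_u$ is three types above $u$, the assignment $\iota^{n+3}(u) \mapsto j^n \tau_u$ has degree $0$, and it injects $\iota^{n+3}[V]$ into $\Stab(s)$. By Lemma \ref{Lem:Stabiliser},
$$\aleph(\iota^{n+3}[V]) \subseteq \aleph(\Stab(s)) \subseteq \aleph(\Stab(s_{n+6})) \subseteq \aleph(\iota^{n+6}[V]).$$
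This contradicts Lemma \ref{Lem:Hartogs}(i).
\end{proof}

\noindent Every step in this section and in Lemma \ref{Lem:Hartogs} is well-typed when each occurrence of $V$ is read as the universe of the appropriate type. So the argument also goes through in $\TZT$, with $s$ of any given type.

\begin{corollary}
Every model of $\NF$ contains a set that is not symmetric. So does every type of every model of $\TZT$. \qed
\end{corollary}

One form of the universal-existential conjecture is not settled by these results. Theorem \ref{Th:Partition} shows that no model of $\NF$ satisfies every $\forall^*\exists^*$ sentence that is consistent with $\NFO$. We do not know whether some model of $\NF$ satisfies every $\forall^*\exists^*$ sentence that is consistent with $\NF$.

\end{document}
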